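\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\fr}{\mathsf{frac}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\dHS}{\textsc{$d$-Hitting Set}}

\title{A Short Proof of Near-Linear Lossy Kernelization for Hitting Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin, Le, Lokshtanov, Saurabh, Thomass\'e and Zehavi [ESA 2023] proved that \dHS{} can be approximated within a constant factor below $d$ using constantly many oracle calls on instances of size $\OO(k^{1+\epsilon})$. We give a short, self-contained proof of their theorem. We keep their idea of sampling from nested subinstances. However, their iterated linear-element kernel is replaced by one threshold rounding, and their stopping rule and case analysis by one linear recurrence. The simpler argument also gives better constants. The ratio is $d(1-\delta)$ with $\delta\geq\min\{\frac{1}{2d},\frac14e^{-1/\epsilon}\}$ in place of $\frac{1}{10d}4^{-d/\epsilon}$, and two calls of size $\OO(k^{1.5})$ give ratio $12/7$ for \textsc{Vertex Cover}.
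\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \dHS{} is a family $\F$ of nonempty subsets of a universe $V$, each with at most $d$ elements, where $d\geq2$ is fixed. A \emph{hitting set} is a subset of $V$ that meets all members of $\F$. One seeks a smallest hitting set or, in the decision version, one of size at most $k$. For $d=2$ this is \textsc{Vertex Cover}.

Kernelization asks how far such an instance can be shrunk in polynomial time. The classic answer is $\OO(k^d)$ sets, and Dell and van Melkebeek~\cite{DM} showed that the exponent is optimal unless $\mathsf{coNP}\subseteq\mathsf{NP}/\mathrm{poly}$. The number of elements was reduced to $\OO(k^{d-1})$ by Abu-Khzam~\cite{AK} and recently, with randomization, to $\OO(k\log^3k)$ by Sheng and Xiao~\cite{SX}. Approximation has its own barrier: ratio $d$ is easy, while every smaller constant is Unique-Games-hard~\cite{KR}.

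Lossy kernelization~\cite{LPRS} combines the two paradigms. Fomin et al.~\cite{F} generalized it to \emph{protocols}, which may submit several small instances to an approximation oracle (see~\cite{SW} for a later use of this model). Their main theorem passes both barriers at once. Below, $\fr$ is the optimum of the standard linear programming (LP) relaxation, so it is at most the minimum size $\opt$ of a hitting set.

\begin{theorem}[Fomin et al.~\cite{F}]\label{thm:main}
Fix $d\geq2$ and $\epsilon>0$, and let $h(d,\epsilon)=\frac{1}{10d}4^{-d/\epsilon}$. There is a pure randomized $d(1-h(d,\epsilon))$-approximate kernelization protocol for \dHS{} in which every call has at most $d\cdot\fr$ elements and at most $(d\cdot\fr)^{1+\epsilon}$ sets. In particular, its call size is at most $d\cdot\fr+2^{d/\epsilon}(d\cdot\fr)^{1+\epsilon}$.
\end{theorem}

The only earlier proof known to us is the original one~\cite[Sections 5, 6 and 7.2]{F}. It derives F\"uredi's bound on the support of an optimal LP solution from complementary slackness. It then builds a lossy linear-element kernel by solving LPs repeatedly, and proves a dichotomy for lifting solutions through that kernel. The protocol itself is analyzed in seven further claims. This suggests the following question.

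\begin{center}
\fbox{\parbox{0.85\linewidth}{Can Theorem~\ref{thm:main} be proved directly, without composing two lossy procedures and without distinguishing large oracle answers from small ones?}}
\end{center}

We show that it can, with no loss in any parameter. The only outside result we use is that LPs are solvable in polynomial time.

\begin{itemize}
\item {\bf Starting Point: One Rounding.} We cut a single LP solution at two thresholds (Lemma~\ref{lem:round}). This removes the need for duality, the support bound, the iterated kernel and the lifting dichotomy.

\item {\bf Main Simplification: One Recurrence.} Our protocol never stops early. It runs $t$ rounds and returns the best of $t+1$ solutions to the \emph{input} instance. Each solution gives one inequality, and these chain together (Claim~\ref{cl:ratio}). There is no stopping threshold to tune and no case distinction on the oracle's ratio. Samples have a fixed size, so no Chernoff bound is needed either.

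\item {\bf By-Product: Better Ratios.} The saving $h(d,\epsilon)$ improves to $\min\{\frac1{2d},\frac14e^{-1/\epsilon}\}$. The $1.721$-approximate protocol for \textsc{Vertex Cover}, which has a separate proof in~\cite{F}, becomes a special case, with ratio $12/7<1.715$.
\end{itemize}

\noindent{\bf Origins of the Ideas.} The nested subinstances and both kinds of candidate solutions are due to Fomin et al.~\cite{F}. Claim~\ref{cl:sample} is their union bound, applied to samples of fixed size; such arguments appear earlier in Clarkson's algorithm~\cite{C} and in filtering~\cite{LMSV}. Observation~\ref{obs:ext} is an instance of the local-ratio principle~\cite{BE}. Lemma~\ref{lem:round} is a weak hypergraph analogue of the Nemhauser--Trotter decomposition~\cite{NT}. It uses correlated random thresholds, as does the usual proof of Lov\'asz's theorem on covers of partite hypergraphs (see~\cite{AHK}). For graphs, Bhore and Chan~\cite{BC} also obtain an approximate kernel from LP thresholds chosen by averaging.

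\medskip
\noindent{\bf Reading Guide.} Section~\ref{sec:model} recalls the model, Section~\ref{sec:overview} gives the intuition, and Section~\ref{sec:prelim} fixes notation. The proof occupies Sections~\ref{sec:round} and~\ref{sec:protocol}. Section~\ref{sec:conclusion} lists open problems.

\section{Lossy Kernelization Protocols}\label{sec:model}

We specialize the model of~\cite{F} to \dHS{} with parameter $\fr$. The \emph{size} of an instance is its number of elements plus its number of sets.

\begin{definition}[\cite{F}]
For $\beta\geq1$, a \emph{$\beta$-oracle} answers an instance with a hitting set of at most $\beta$ times the minimum size. A randomized \emph{$\alpha$-approximate kernelization protocol} is a polynomial-time algorithm that, given any $\beta$-oracle, outputs a hitting set of its input whose size is at most $\alpha\beta\cdot\opt$ with probability at least $9/10$. It has $t$ \emph{rounds} and \emph{call size} $f(\fr)$ if it makes at most $t$ calls, each of size at most $f(\fr)$. It is \emph{pure} if $t$ does not depend on the input.
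\end{definition}

\section{Overview of the Proof}\label{sec:overview}

Suppose that the oracle is exact. Rounding the LP leaves, apart from some elements that we can afford to select, a universe $U_0$ of size at most $d\cdot\opt$. To beat ratio $d$, it suffices to leave a constant fraction of $U_0$ unselected.

In round $i$, the oracle hits a random sample of the sets inside $U_i$, and we delete its answer to obtain $U_{i+1}$. Each round reduces the number of surviving sets by a polynomial factor, so after constantly many rounds $t$ none is left. We may therefore leave $U_t$ unselected. The only danger is that $U_t$ is tiny.

To guard against this, we also try selecting all of $U_i$ and finishing greedily. This beats ratio $d$ unless an optimal solution uses at most about a $1/d$ fraction of $U_i$. But then the oracle also deletes at most about a $1/d$ fraction of $U_i$. So if all these attempts fail, then about a $(1-1/d)^t$ fraction of $U_0$ survives, as required.

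\section{Preliminaries}\label{sec:prelim}

Throughout, $(V,\F)$ is the input instance, $\opt$ and $\fr$ refer to it, and $q=1-\frac1d$. Explicitly, $\fr$ is the minimum of $\sum_{v\in V}x_v$ over all $x\in\mathbb{R}_{\geq0}^V$ satisfying $\sum_{v\in F}x_v\geq1$ for every $F\in\F$. For $W\subseteq V$, write $\F[W]=\{F\in\F:F\subseteq W\}$, and note that $|\F[W]|\leq|W|^d$.

For $X\subseteq V$, greedily choose a maximal collection of pairwise disjoint members of $\F[V\setminus X]$. Let $\ext(X)$ be the union of $X$ and the chosen sets. By maximality, $\ext(X)$ is a hitting set, and it equals $X$ if $X$ is one already. Any hitting set meets each chosen set outside $X$, which gives the following bound.

\begin{observation}\label{obs:ext}
For every $X\subseteq V$ and every hitting set $S^\star$, we have $|\ext(X)|\leq|X|+d\,|S^\star\setminus X|$.
\end{observation}

\section{A Linear-Size Universe by Threshold Rounding}\label{sec:round}

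The next lemma provides the elements $H$ that we can afford to select, and the universe $U$ on which the oracle will work.

\begin{lemma}\label{lem:round}
In polynomial time, one can find $H,U\subseteq V$ such that
\begin{enumerate}
\item[(a)] every $F\in\F$ that is disjoint from $H$ is contained in $U$, and
\item[(b)] $|U|+|H|/q\leq d\cdot\fr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute an optimal LP solution $x$ and put $y=d\cdot x$. For $\theta\in[0,1]$, let
\[
W=\{v: y_v\geq1-\theta\},\qquad H=\Big\{v: y_v>1+\frac{\theta}{d-1}\Big\},\qquad U=W\setminus H.
\]
If $F\in\F$ is disjoint from $H$ and $v\in F$, then $y_v\geq d-(d-1)(1+\frac{\theta}{d-1})=1-\theta$. So (a) holds for every $\theta$.

Since $H\subseteq W$, we have $|U|+|H|/q=|W|+|H|/(d-1)$. For uniformly random $\theta$, each $v\in V$ satisfies
\[
\Pr[v\in W]+\frac{\Pr[v\in H]}{d-1}\leq\min\{y_v,1\}+\max\{y_v-1,0\}=y_v.
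\]
Summing over $v$ shows that (b) holds in expectation, and hence for some $\theta$. The sets change only at the values $1-y_v$ and $(d-1)(y_v-1)$, so it suffices to try $0$ and those of these values that lie in $[0,1]$.
\end{proof}

\section{A Pure Protocol for \dHS{} with Near-Linear Calls}\label{sec:protocol}

We prove a bound for every number of rounds, and then deduce Theorem~\ref{thm:main} by substitution.

\begin{theorem}\label{thm:rounds}
Fix integers $d\geq2$ and $t\geq1$, and let
\[
\gamma=\frac{d-1}{t},\qquad \delta=\frac{\min\{1/d,\,q^t\}}{2-q^t}.
\]
There is a randomized $d(1-\delta)$-approximate kernelization protocol for \dHS{} with $t$ rounds, in which every call has at most $d\cdot\fr$ elements and at most $(d\cdot\fr)^{1+\gamma}$ sets.
\end{theorem}

\begin{proof}
The protocol has three steps.
\begin{enumerate}
\item Compute $H$ and $U$ by Lemma~\ref{lem:round}. Put $U_0=U$ and $n=|U|$.
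\item For $i=0,1,\ldots,t-1$:
  \begin{enumerate}
  \item Choose $\R_i\subseteq\F[U_i]$ of size $\min\{|\F[U_i]|,\lfloor n^{1+\gamma}\rfloor\}$ uniformly at random.
  \item Let $S_i\subseteq U_i$ be the oracle's answer to $(U_i,\R_i)$, and put $U_{i+1}=U_i\setminus S_i$.
  \end{enumerate}
\item Output a smallest set among $\ext(U_0),\ldots,\ext(U_{t-1})$ and $\ext(H\cup(U\setminus U_t))$.
\end{enumerate}
If $n$ is below the constant $4\ln(30t)$, then Step 2 uses neither sampling nor the oracle: we take $\R_i=\F[U_i]$ and find a minimum hitting set $S_i$ of $(U_i,\R_i)$ by exhaustive search.

The running time is polynomial and the output is always a hitting set. The calls have the stated size because $n\leq d\cdot\fr$ by Lemma~\ref{lem:round}(b). Two claims establish the approximation guarantee.

\begin{claim}\label{cl:sample}
With probability at least $9/10$, we have $\F[U_t]=\emptyset$.
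\end{claim}

\begin{proof}
If $\R_i=\F[U_i]$ in some round, then $\F[U_{i+1}]=\emptyset$. So we may assume that $n\geq4\ln(30t)$.

Fix a round $i$ and condition on the earlier rounds. Call $W\subseteq U_i$ \emph{dense} if $|\F[W]|>n^{-\gamma}|\F[U_i]|$. The round \emph{fails} if some dense $W$ contains no member of $\R_i$. This is impossible if $\R_i=\F[U_i]$. Otherwise, fix a dense $W$ and draw the $\lfloor n^{1+\gamma}\rfloor$ members of $\R_i$ one at a time. Until a member of $\F[W]$ appears, each draw is one with probability at least $n^{-\gamma}$. Hence
\[
\Pr[\R_i\cap\F[W]=\emptyset]\leq(1-n^{-\gamma})^{n^{1+\gamma}-1}\leq e^{1-n}.
\]
By the union bound, some round fails with probability at most $t\,2^ne^{1-n}\leq t\,e^{1-n/4}\leq e/30<1/10$.

Suppose that no round fails. Whatever the oracle answers, $U_{i+1}$ contains no member of $\R_i$, so it is not dense in round $i$. Thus $|\F[U_{t-1}]|\leq n^{d-(t-1)\gamma}=n^{1+\gamma}$. The last sample is therefore all of $\F[U_{t-1}]$, and $\F[U_t]=\emptyset$.
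\end{proof}

\begin{claim}\label{cl:ratio}
If $\F[U_t]=\emptyset$, then the output has size at most $(1-\delta)\beta d\cdot\opt$.
\end{claim}

\begin{proof}
Let $S^\star$ be a minimum hitting set of the input, let $n_i=|U_i|$, and let $K=\beta d\cdot\opt$. Write the size of the output as $K-s$. We must show that $s\geq\delta K$.

For $0\leq i<t$, the set $S^\star\cap U_i$ hits $\R_i$, so $n_i-n_{i+1}=|S_i|\leq\beta|S^\star\cap U_i|$. The output is no larger than $\ext(U_i)$. By Observation~\ref{obs:ext} and $\beta\geq1$,
\[
K-s\;\leq\;n_i+\beta d\,|S^\star\setminus U_i|\;=\;n_i+K-\beta d\,|S^\star\cap U_i|\;\leq\;n_i+K-d(n_i-n_{i+1}).
\]
This says that $dn_{i+1}+s\geq(d-1)n_i$, or equivalently $n_{i+1}+s\geq q(n_i+s)$. Hence
\begin{equation}\label{eq:plus}
s+n_t\geq q^t(n+s).
\end{equation}

A member of $\F$ that avoids $H$ lies inside $U$ by Lemma~\ref{lem:round}(a), and by assumption it does not lie inside $U_t$. So $H\cup(U\setminus U_t)$ is a hitting set, and $\ext$ adds nothing to it. By Lemma~\ref{lem:round}(b) and $d\cdot\fr\leq K$, we get $K-s\leq|H|+n-n_t\leq q(K-n)+n-n_t$. That is,
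\begin{equation}\label{eq:minus}
s-n_t\geq\frac{K-n}{d}.
\end{equation}
Adding \eqref{eq:plus} and \eqref{eq:minus}, and using $0\leq n\leq K$, we obtain
\[
(2-q^t)\,s\;\geq\;q^tn+\frac{K-n}{d}\;\geq\;\min\{1/d,\,q^t\}\cdot K.\qedhere
\]
\end{proof}

Together, Claims~\ref{cl:sample} and~\ref{cl:ratio} prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:rounds} with the constant $t=\lceil(d-1)/\epsilon\rceil$. Since $\gamma\leq\epsilon$, and $\fr$ is either $0$ or at least $1$, every call has at most $(d\cdot\fr)^{1+\epsilon}$ sets. From $q\geq1/2$ and $q^{d-1}\geq1/e$ we get $q^t\geq q\cdot q^{(d-1)/\epsilon}\geq\frac12e^{-1/\epsilon}$. Therefore
\[
\delta\;\geq\;\min\Big\{\frac1{2d},\,\frac14e^{-1/\epsilon}\Big\}\;\geq\;\frac1{10d}\,4^{-d/\epsilon}\;=\;h(d,\epsilon).\qedhere
\]
\end{proof}

As $\fr\leq\opt$, both theorems also hold with $\opt$ as the parameter. For $d=t=2$, Theorem~\ref{thm:rounds} has $\gamma=1/2$ and $\delta=1/7$, which gives the following.

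\begin{corollary}
\textsc{Vertex Cover} has a randomized $\frac{12}{7}$-approximate kernelization protocol with two rounds, in which every call has at most $2\,\fr$ vertices and at most $(2\,\fr)^{1.5}$ edges.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We derived the main theorem of~\cite{F}, with a better ratio, from one rounding, one union bound and one recurrence. The argument leaves the following questions unanswered; the last is already raised in~\cite{F}.
\begin{enumerate}
\item With constantly many calls of size $\OO(\opt^{1+\epsilon})$, can the saving $\delta$ be made independent of $\epsilon$?
\item Can Theorem~\ref{thm:main} be derandomized? Our protocol uses randomness only to choose the families $\R_i$.
\item Can a single call of size $\OO(\opt^{d-\epsilon})$ achieve a constant ratio below $d$?
\end{enumerate}

\end{document}
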